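# The Mahajan–Teneketzis decomposition from one Jensen inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahajan and Teneketzis showed that jointly optimal real-time encoding, decoding and memory-update rules are determined by a deterministic dynamic program on probability measures. The known proof first solves a different, stochastic control problem to establish the structure of optimal encoders. We remove that phase. One application of Jensen's inequality compares an arbitrary design directly with the deterministic program, and a telescoping sum finishes the proof. The argument is self-contained, treats finite and discounted infinite horizons together, and gives the encoder structure theorem as a corollary.

## 1. Known results and what is new

The main theorem of Mahajan and Teneketzis [1, Theorem 4] is a sequential decomposition for sending a Markov source, in real time, over a noisy channel to a finite-memory receiver. Theorems 5–7 of [1] give time-homogeneous and discounted versions, and [3] develops the method further. The proofs I know have two phases.

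1. **Restrict the encoder.** For each fixed receiver, show that the encoder need only use the current source symbol and its belief about the receiver's memory. This is Teneketzis's structure theorem [2]. It can be proved by two-stage and three-stage lemmas in the style of Witsenhausen [5]; see also [7]. The shortest route I know exhibits a controlled Markov process and invokes the optimality of Markov policies. The infinite horizon needs an extension of this step [1, Section 6].

2. **Optimize the restricted designs.** Treat probability laws as states and decision rules as controls, following Witsenhausen [6], and apply dynamic programming again.

The companion paper [4] follows the same plan, with the Markov decision argument, for a related control problem.

**What is new is a proof without the first phase.** We never optimize the encoder against a fixed receiver. So we need neither a value function for that problem nor a theorem about Markov policies, on either horizon. Instead we observe that the cost and memory-update identities of the second phase hold for *all* encoders. The encoding identity can fail, but only up to a convex combination, and concavity handles that.

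The ingredients are classical. Concavity of value functions is familiar from Smallwood and Sondik [9]. Matching state–action laws comes from Derman and Strauch [10], and drawing a random decision table comes from Kuhn [11]. There are two close precedents:

- Kaspi and Merhav [7] use induced stochastic encoders and concavity inside their two-stage and three-stage lemmas.
- Sinha and Mahajan [8, Section III-B] use convexity of a reward value function on laws to remove randomization within an already restricted class of policies.

Here concavity removes dependence on the history, inside the same inequality that verifies the dynamic program.

One auxiliary assertion of [1], that constant decision rules are ε-optimal in the discounted problem, is false as written. Section 4 proves the correct version, and Section 5 gives a counterexample to the literal one.

## 2. The theorem

### Model

The alphabets $\mathcal X,\mathcal Z,\mathcal Y,\mathcal M$ are finite. The source $(X_t)_{t\ge1}$ is a Markov chain on $\mathcal X$ with transition kernels $K_t$. A *design* is a sequence of arbitrary maps $e_t,g_t,l_t$, which determine

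$$Z_t=e_t(X_1,\dots,X_t),\qquad \widehat X_t=g_t(Y_t,M_{t-1}),\qquad M_t=l_t(Y_t,M_{t-1}),\qquad M_0=1.$$

The channel is memoryless and has no feedback: given the source sequence, the outputs $Y_t$ are independent with laws $P_t(\cdot\mid Z_t)$. The cost of a design is

$$J=\sum_{t\ge1}\mathbb E\,\rho_t(X_t,\widehat X_t),\qquad\text{where }\rho_t\ge0\text{ and }\sum_t\max\rho_t<\infty .$$

A finite horizon $T$ is the case $\rho_t=0$ for $t>T$. Discounting is the case $\rho_t=\beta^{t-1}\rho$ with $0<\beta<1$.

### The optimality equations

Write $\Delta(E)$ for the set of probability vectors on a finite set $E$, and $l_*a$ for the image of a law $a$ under a map $l$. The letters $\pi$ and $\varphi$ denote Borel probability measures on $\mathcal X\times\Delta(\mathcal M)$ and $\mathcal X\times\Delta(\mathcal Y\times\mathcal M)$, respectively. The letter $c$ denotes a Borel map $\mathcal X\times\Delta(\mathcal M)\to\mathcal Z$. The objects of [1], written explicitly, are as follows.

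- $Q_t(c)\pi$ is the law of $\big(x,\;P_t(\cdot\mid c(x,b))\otimes b\big)$ when $(x,b)\sim\pi$.
- $\widehat Q_t(l)\varphi$ is the law of $(x',l_*a)$ when $(x,a)\sim\varphi$ and then $x'\sim K_t(\cdot\mid x)$.
- $\tilde\rho_t(\varphi)=\min_g D_t(\varphi,g)$, where
$$D_t(\varphi,g)=\int\sum_{y,m}a(y,m)\,\rho_t\big(x,g(y,m)\big)\,\varphi(dx,da).$$

For fixed $c,l,g$, the maps $Q_t(c)$, $\widehat Q_t(l)$ and $D_t(\cdot,g)$ are linear in the measure. The nested optimality equations are

$$V_t(\pi)=\inf_c\,(\tilde\rho_t+\widehat V_t)\big(Q_t(c)\pi\big),\qquad
\widehat V_t(\varphi)=\min_l V_{t+1}\big(\widehat Q_t(l)\varphi\big).\tag{1}$$

Under any design, the encoder can compute the probability vectors

$$B_1=\delta_1,\qquad A_t=P_t(\cdot\mid Z_t)\otimes B_t,\qquad B_{t+1}=(l_t)_*A_t.\tag{2}$$

Both $A_t$ and $B_{t+1}$ are functions of $X_1,\dots,X_t$. Let $\pi_1$ be the law of $(X_1,\delta_1)$, and let $\|\cdot\|$ be the supremum norm.

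**Theorem.**

**(a)** Equations (1) have exactly one solution in bounded functions with $\|V_t\|\to0$.

**(b)** Every design has $J\ge V_1(\pi_1)$.

**(c)** Put $\pi_1^*=\pi_1$. For $t=1,2,\dots$, choose $c_t$ attaining $V_t(\pi_t^*)$ and put $\varphi_t^*=Q_t(c_t)\pi_t^*$. Then choose $g_t$ attaining $\tilde\rho_t(\varphi_t^*)$ and $l_t$ attaining $\widehat V_t(\varphi_t^*)$, and put $\pi_{t+1}^*=\widehat Q_t(l_t)\varphi_t^*$. All these minimizers exist. For any such choices, the design with encoder $Z_t=c_t(X_t,B_t)$ and receiver $(g_t,l_t)$ has $J=V_1(\pi_1)$, and is therefore optimal among all designs.

## 3. Proof

**(a)** Define

$$V_t(\pi)=\inf_{(c_k,g_k,l_k)_{k\ge t}}\ \sum_{k\ge t}D_k(\varphi_k,g_k),\tag{3}$$

where $\varphi_t=Q_t(c_t)\pi$ and $\varphi_{k+1}=Q_{k+1}(c_{k+1})\widehat Q_k(l_k)\varphi_k$. Then $0\le V_t\le\sum_{k\ge t}\max\rho_k\to0$. Splitting off the first three choices gives

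$$V_t(\pi)=\inf_{c,g,l}\Big[D_t\big(Q_t(c)\pi,g\big)+V_{t+1}\big(\widehat Q_t(l)Q_t(c)\pi\big)\Big].$$

This is (1), because $g$ occurs only in the first term and $l$ only in the second. For any other solution $V'$ as in (a), equations (1) give $\|V_t-V_t'\|\le\|V_{t+1}-V_{t+1}'\|\le\cdots\to0$, so $V'=V$.

By (3), $V_t$ is an infimum of linear functions, hence concave. Minima and sums of concave functions are concave, so

$$F_t:=\tilde\rho_t+\widehat V_t\quad\text{is concave.}$$

**(b)** Fix an arbitrary design. Given the source sequence, $M_{t-1}$ is independent of $Y_t$, since it is a function of $Y_1,\dots,Y_{t-1}$. By induction in (2), $B_t$ and $A_t$ are therefore the conditional laws of $M_{t-1}$ and of $(Y_t,M_{t-1})$ given the source.

Let $\pi_t$ be the law of $S_t=(X_t,B_t)$, and let $\varphi_t$ be the law of $(X_t,A_t)$. Then

$$\mathbb E\,\rho_t(X_t,\widehat X_t)=D_t(\varphi_t,g_t),\qquad \pi_{t+1}=\widehat Q_t(l_t)\varphi_t.\tag{4}$$

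The first identity follows by conditioning on the source. The second is the Markov property, since $A_t$ is a function of $X_1,\dots,X_t$.

The symbol $Z_t$ need not be a function of $S_t$. However, $S_t$ takes only finitely many values $s$ with positive probability. Draw a random map $C$, independent of the system, by sampling each such entry $C(s)$ from the law of $Z_t$ given $S_t=s$. Let $C$ equal a fixed letter elsewhere. Then $(S_t,C(S_t))$ has the same law as $(S_t,Z_t)$. By (2) and the definition of $Q_t$,

$$\varphi_t=\sum_c\Pr(C=c)\;Q_t(c)\pi_t,\tag{5}$$

a finite convex combination. By (1), $F_t$ is at least $V_t(\pi_t)$ at every measure $Q_t(c)\pi_t$. Hence

$$\boxed{\ \mathbb E\,\rho_t(X_t,\widehat X_t)+V_{t+1}(\pi_{t+1})\ \ge\ F_t(\varphi_t)\ \ge\ V_t(\pi_t).\ }\tag{6}$$

The first inequality follows from (4), because $\tilde\rho_t$ and $\widehat V_t$ are minima over $g$ and $l$. The second is Jensen's inequality applied to (5). Summing (6) over $t$ and using $\|V_t\|\to0$ gives $J\ge V_1(\pi_1)$.

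**(c)** The measure $\pi_1$ has finite support, and $Q_t(c)$ and $\widehat Q_t(l)$ preserve finiteness of support. Moreover, $Q_t(c)\pi$ depends only on the values of $c$ on the support of $\pi$. So each minimization in (c) is over finitely many possibilities and is attained.

The resulting encoder is admissible, since $B_t$ is computed from $X_1,\dots,X_{t-1}$. For this design, $\varphi_t=Q_t(c_t)\pi_t$ by the definition of $Q_t$. Together with (4), this gives $\pi_t=\pi_t^*$ and $\varphi_t=\varphi_t^*$ for all $t$. The choices of $g_t,l_t$ make the first inequality in (6) an equality, and the choice of $c_t$ does the same for the second. Summing gives $J=V_1(\pi_1)$. ∎

## 4. Recovering the statements of [1]

**Finite horizon (Theorems 4 and 5).** Take $\rho_t=0$ for $t>T$, extending the source and channel arbitrarily. By (3), $V_{T+1}=0$, so $\widehat V_T=0$. Equations (1) for $t\le T$ are then exactly those of [1, Theorem 4]. Parts (b) and (c) show that they determine a design that is optimal for the original, unrestricted problem. Theorem 5 is the case of time-independent data.

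**Information states and the decoder (Theorems 3 and 2).** The vectors $B_t$ and $A_t$ are the beliefs written $P_{M_{t-1}}$ and $P_{Y_t,M_{t-1}}$ in [1]. By (4),

$$D_t(\varphi_t,g)=\sum_{y,m}\ \sum_x\Pr(X_t=x,Y_t=y,M_{t-1}=m)\,\rho_t\big(x,g(y,m)\big).$$

Minimizing separately for each $(y,m)$ gives the Bayes decoder of Theorem 2, whose cost is $\tilde\rho_t(\varphi_t)$. This and the two update identities used in (c) make up Theorem 3.

**Encoder structure (Theorem 1, from [2]).** The proof never uses that $g_t$ and $l_t$ range over all maps. Restrict each to one prescribed map at each time. Parts (b) and (c) then say that every fixed receiver has an optimal encoder of the form $Z_t=c_t(X_t,B_t)$, on either horizon.

**Discounted horizon (Theorem 6 and the corrected Theorem 7).** Let the source and channel be time-homogeneous, and let $\rho_t=\beta^{t-1}\rho$. Formula (3) gives $V_t=\beta^{t-1}V$, where $V=V_1$. Writing $\tilde\rho=\tilde\rho_1$, equations (1) become

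$$V(\pi)=\inf_c\Big[\tilde\rho\big(Q(c)\pi\big)+\beta\min_l V\big(\widehat Q(l)Q(c)\pi\big)\Big].\tag{7}$$

This is the equation $V=(\mathcal W\circ\widehat{\mathcal W})V$ of [1]. Any bounded solution $U$ of (7) gives a solution $\beta^{t-1}U$ of (1), so $U=V$ by (a). Here, as in [4], uniqueness is meant among bounded functions.

For each finitely supported $\pi$, fix one minimizing triple $\sigma(\pi)=(c,g,l)$ in (7), where $g$ attains $\tilde\rho(Q(c)\pi)$. By (c), the time-invariant selection rule

$$(c_t,g_t,l_t)=\sigma(\pi_t^*)$$

attains the optimal cost $V(\pi_1)$ exactly, with no ε.

## 5. Constant rules need not be ε-optimal

Theorem 7 of [1] literally asserts that one can come within any $\varepsilon>0$ of the optimum with $c_1=c_2=\cdots$ and $l_1=l_2=\cdots$. A time-invariant selection rule $\sigma$ does not give this, because $\pi_t^*$ changes with time. The distinction is known for finite-memory control; see [8, Section III]. The following example shows that the assertion fails in the present model.

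Let $\mathcal X=\mathbb Z/3\mathbb Z$, let $X_1$ be uniform on $\{0,1\}$, and let $X_{t+1}=X_t+1$. Take a noiseless binary channel, $|\mathcal M|=1$, and Hamming distortion. Sending $Z_t=X_1$ and decoding $\widehat X_t=Y_t+t-1 \pmod 3$ has cost zero.

Since $B_t$ is constant, a constant encoding rule is a single map $c:\mathbb Z/3\mathbb Z\to\{0,1\}$. It takes the same value on some pair of letters. At one of the times $t=1,2,3$, the source is uniform on exactly that pair. At that time $Y_t$ is constant, so every decoder errs with probability at least $1/2$. Thus every design with a constant encoding rule costs at least $\beta^2/2$, even if its decoder varies with time.
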